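\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\addtocounter{section}{-1}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\MHS}{\operatorname{MHS}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\barF}{\overline{F}{}}
\newcommand{\tb}{{\bar t}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pf}{\noindent{\sl Proof: }}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}
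\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\title{Real mixed Hodge structures\\ and polynomials in one variable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

By a {\em bifiltered space} we mean a finite-dimensional real vector space $V$
with a finite increasing filtration $W_\bullet$ of $V$ and a finite decreasing
filtration $F^\bullet$ of $V_\CC$. It is a {\em real mixed Hodge structure} if,
for every $n$, the filtration $F^\bullet$ makes $\gr^W_nV$ a pure Hodge
structure of weight $n$. Such structures form an abelian tensor category
$\MHS_\RR$, on which the functors $V\mapsto W_nV$ are exact
(\cite{D1}, Th.~2.3.5).

\vskip .3cm

Kapranov \cite{K} described this category in terms of connections. Regard the
complex line, with coordinate $t$, as an affine plane over $\RR$, on which the
real algebraic torus $S=\CC^*$ acts by multiplication. An object of the category
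$\Bun_\nabla(\CC;\CC^*)$ is an $S$-equivariant real algebraic vector bundle $E$
on this plane, together with an invariant algebraic connection $\nabla$ of
arbitrary curvature. Morphisms are equivariant horizontal maps. The purpose of
this note is to give a short proof of the main theorem of \cite{K}.

\begin{thm}[Kapranov]\label{main}
There is an equivalence of abelian tensor categories
$$h:\Bun_\nabla(\CC;\CC^*)\lra\MHS_\RR$$
such that, for $V=h(E,\nabla)$, the following hold.

(a) The fiber $E_0$ at the origin is canonically isomorphic to $\gr^W_\bullet V$.

(b) The vector space $V$ is the space $H^0_\nabla(\ell,E)$ of horizontal sections
of $E$ along the line $\ell=\{\Ree(t)=-1/2\}$.

(c) The structure $V$ is a direct sum of pure ones precisely when $\nabla$ is flat.

(d) Beilinson's absolute cohomology $R\Hom_{\MHS_\RR}(\RR(0),V)$, see \cite{B},
is naturally quasi-isomorphic to the two-term complex
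$$C^\bullet(E)\,\,=\,\,\Gamma\bigl(\CC,\,\bigl\{E\buildrel\nabla\over\lra
E\otimes\Omega^1_\CC\bigr\}\bigr)^{S}.$$
\end{thm}

The proof rests on one observation. Let $y=\Imm(t)$ be the coordinate on $\ell$.
For a bifiltered space $V$, consider the space of polynomials
$$P_n(V)\,\,=\,\,W_nV\,\oplus\, y\,W_{n-1}V\,\oplus\, y^2\,W_{n-2}V\,\oplus\cdots.$$
Filter its complexification by combining $F^\bullet$ with the order of vanishing
at the complex point $t=0$ of $\ell$. Then {\em $V$ is a mixed Hodge structure if
and only if each $P_n(V)$ is a pure Hodge structure of weight $n$.} In this case
$S$ acts on $\bigoplus_nP_n(V)$, and this direct sum is the module of sections of
the bundle corresponding to $V$. The connection is obtained by separating $d/dy$
into its two Hodge components. That all equivariant connections arise in this way
follows from Taylor's formula.

\begin{rems}
(a) The proof in \cite{K} composes a Radon--Penrose transform with Penacchio's
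classification \cite{Pe} of mixed Hodge structures by equivariant bundles on the
projective plane. It uses regular singularities to show that the transform is
algebraic; Stelzig \cite{St} later replaced this step by a toric GAGA theorem.
Part (d) is obtained in \cite{K} from a resolution over noncommutative
differential operators and from Carlson's vanishing theorem \cite{C}.

\vskip .1cm

(b) A second route starts from Deligne's classification \cite{D2} by the operator
$\delta$. One puts the connection in a normal form and shows that its
coefficients and the components of $\log\delta$ determine each other by a
triangular system of relations. See \cite{K}, \S2, and Goncharov's theory of
twistor connections \cite{G}, which also covers variations.

The argument below uses neither classification, and needs no splitting of the
mixed Hodge structure, choice of gauge or computation of holonomy. It takes place
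over $\RR$, and both functors are given by explicit formulas.

\vskip .1cm

(c) The work closest to ours in method is that of Pridham \cite{Pr}. The ring
$\RR[x]$ with the Hodge filtration by powers of $x-i$ is taken from there, as is
the idea of recovering $V$ from $V\otimes\RR[x]$ by differentiation. Pridham
gives this ring weight $0$. He shows that every mixed Hodge structure splits
after tensoring with it, and derives a classification from a canonical choice of
splitting. We filter the ring by degree instead. This leads to the purity
statement above, which we have not found in the literature.

\vskip .1cm

(d) The sum $\bigoplus_n P_n(V)$ is a Rees module; for the role of such modules in
Hodge theory see Simpson \cite{S}. The projector in Lemma \ref{taylor} is
classical, cf.\ \cite{Ka}, \S 8. The proof of Theorem \ref{main}(d) is an instance
of Grothendieck's method of effaceable functors \cite{Gr}.
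\end{rems}

In \S\ref{construction} we construct the equivalence and prove (a)--(c). Part (d)
is proved in \S\ref{cohomology}. Apart from the basic facts on Hodge structures
recalled above and in Subsection \ref{modules}, we quote only generalities on
ind-objects, and these only for (d).

\numberwithin{equation}{subsection}

\section{Construction of the equivalence.}\label{construction}

\subsection{Equivariant connections as graded modules.}\label{modules}

We recall the following from \cite{D1}, \S\S1.2, 2.1. A finite-dimensional real
space $P$ with a finite decreasing filtration $F^\bullet$ of $P_\CC$ is pure of
weight $n$ if and only if the addition map
\begin{equation}\label{opposite}
F^p\oplus\barF^{n+1-p}\lra P_\CC
\end{equation}
is bijective for all $p$. Equivalently, $P_\CC=\bigoplus_{p+q=n}P^{p,q}$ with
$\overline{P^{p,q}}=P^{q,p}$ and $F^p=\bigoplus_{a\geq p}P^{a,n-a}$; then
$P^{p,q}=F^p\cap\barF^q$. An algebraic representation of $S$ is the same as a real
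space $M$ with a bigrading $M_\CC=\bigoplus M^{p,q}$ such that
$\overline{M^{p,q}}=M^{q,p}$, where $z\in S$ acts on $M^{p,q}$ by $z^p\bar z^q$.
We write $M=\bigoplus M_n$ for the grading by $n=p+q$.

\vskip .2cm

Put $u=-(t+\tb\,)$ and $y=\Imm(t)$, so that $t=-u/2+iy$ and $\ell=\{u=1\}$. The
rings of functions on the plane and on $\ell$ are
$$B=\RR[u,y],\qquad A=B/(u-1)=\RR[y].$$
We have $B_\CC=\CC[t,\tb\,]$ and $A_\CC=\CC[t]$, with $\tb=-1-t$ in $A_\CC$.

We let $S$ act on sections of an equivariant bundle $E$ by
$(zs)(t)=z^{-1}s(zt)$. Thus $E$ amounts to a finitely generated projective
$B$-module $M=\Gamma(\CC,E)$ with a bigrading as above, for which $t$ and $\tb$
have degrees $(1,0)$ and $(0,1)$. Each $M_n$ is finite-dimensional, hence a pure
Hodge structure of weight $n$, and $M_n=0$ for $n\ll0$. An invariant connection
$\nabla=dt\,\nabla_t+d\tb\,\nabla_\tb$ amounts to a pair of mutually conjugate
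operators $\nabla_t,\nabla_\tb$ on $M_\CC$, of degrees $(-1,0)$ and $(0,-1)$, with
$[\nabla_t,t]=1$ and $[\nabla_\tb,t]=0$. It is enough to know its derivative in
the direction of $\ell$,
$$\partial\,\,=\,\,\nabla_{\partial/\partial y}\,\,=\,\,i(\nabla_t-\nabla_\tb).$$

\begin{lem}\label{one-derivative}
The map $\nabla\mapsto\partial$ is a bijection from invariant connections in $E$
to $\RR$-linear operators $\partial$ on $M$ such that
$$[\partial,u]=0,\quad[\partial,y]=1,\quad\partial M_n\subset M_{n-1},\quad
\partial F^pM_n\subset F^{p-1}M_{n-1}.$$
An equivariant map of bundles is horizontal if and only if it commutes with
$\partial$.
\end{lem}

\pf The operator coming from a connection has these properties. Conversely,
let $\partial$ have them. Being real, it also lowers $\barF^\bullet$ by at most
one step. So for $p+q=n$,
$$\partial M^{p,q}\,\,\subset\,\,F^{p-1}M_{n-1}\cap\barF^{q-1}M_{n-1}
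\,\,=\,\,M^{p-1,q}\oplus M^{p,q-1}.$$
Hence $\partial=i(\nabla_t-\nabla_\tb)$ for unique operators of degrees $(-1,0)$
and $(0,-1)$, and they are conjugate because $\partial$ is real. The components of
degrees $(0,0)$ and $(1,-1)$ of the identity $[\partial,t]=i$ give
$[\nabla_t,t]=1$ and $[\nabla_\tb,t]=0$. Finally, a map preserving the bigrading
commutes with $\partial$ exactly when it commutes with both components. \qed

\subsection{The purity criterion.}

Let $V$ be a bifiltered space. We filter $V[y]=V\otimes A$ and its
complexification by
\begin{equation}\label{filtrations}
W_nV[y]=\bigoplus_{k\geq0}y^k\,W_{n-k}V,\qquad
F^pV[y]=\bigoplus_{k\geq0}t^k\,F^{p-k}V_\CC .
\end{equation}
Let $P_n=P_n(V)$ be the space $W_nV[y]$ with the filtration induced by
$F^\bullet$. If $A_d\subset A$ denotes the polynomials of degree $\leq d$, then
$P_n=\sum_mW_mV\otimes A_{n-m}$. So after complexification $y$ may be replaced by
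$t$ in the first formula, and
\begin{equation}\label{FP}
F^pP_n\,\,=\,\,\bigoplus_{k\geq0}t^k\,\bigl(F^{p-k}\cap W_{n-k}\bigr)(V_\CC).
\end{equation}
Multiplication by $t$ takes $F^p$ into $F^{p+1}\subset F^p$. In particular, all the
$F^p$, and hence all the $\barF^q$, are $A_\CC$-submodules. Therefore
\begin{equation}\label{types}
t\cdot\bigl(F^pP_n\cap\barF^qP_n\bigr)\,\,\subset\,\,
F^{p+1}P_{n+1}\cap\barF^qP_{n+1},
\end{equation}
and the conjugate statement holds for $\tb$.

Taking the constant term modulo $W_{n-1}V$ gives an exact sequence
\begin{equation}\label{gr}
0\lra P_{n-1}+yP_{n-1}\lra P_n\buildrel\varepsilon\over\lra\gr^W_nV\lra0 .
\end{equation}
The other coefficients lie in $W_{n-1}V$, so $\varepsilon$ can be computed by
evaluating at any complex point of $\ell$. Evaluating at $t=0$ and using
\eqref{FP}, we see that $\varepsilon(F^pP_n)=F^p\gr^W_nV$.

\begin{prop}\label{purity}
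A bifiltered space $V$ is a mixed Hodge structure if and only if $P_n(V)$ is pure
of weight $n$ for every $n$.
\end{prop}

\pf Suppose that all the $P_n$ are pure of the stated weights. The
complexification of $\Ker\varepsilon$ is $tP_{n-1,\CC}+\tb P_{n-1,\CC}$. By
\eqref{types} it is spanned by vectors lying in the subspaces $P_n^{p,q}$. So
$\Ker\varepsilon$ is a Hodge substructure, and the quotient $\gr^W_nV$ is pure of
weight $n$.

Conversely, let $V$ be a mixed Hodge structure. Filter $A_{d,\CC}$ by the order
of vanishing at $t=0$. The polynomial $t^a\tb^{\,d-a}$, $0\leq a\leq d$, vanishes
to order exactly $a$. So these polynomials form a basis, and those with $a\geq p$
span $F^p$. Thus $A_d$ is pure of weight $d$.

Now $P_n(V)$ has a finite filtration by the real subspaces $P_n(W_mV)$, $m\leq n$.
By \eqref{FP}, the successive quotients with their induced Hodge filtrations are
the tensor products
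$$\gr^W_mV\otimes A_{n-m},$$
which are pure of weight $m+(n-m)=n$. The map \eqref{opposite} for $P_n(V)$ is
therefore bijective on the successive quotients, and so is bijective. \qed

\subsection{From Hodge structures to connections.}\label{functor-g}

For $V\in\MHS_\RR$ put
$$M(V)\,\,=\,\,\bigoplus_{n\in\mathbb Z}P_n(V).$$
By Proposition \ref{purity} this is a representation of $S$ with $M(V)_n=P_n$.
Make it a $B$-module by letting $u$ act as the inclusion $P_n\to P_{n+1}$, and $y$
as the multiplication $P_n\to P_{n+1}$. Then $t,\tb\in B_\CC$ act as
multiplication by their restrictions to $\ell$. By \eqref{types} they have degrees
$(1,0)$ and $(0,1)$.

The module $M(V)$ is free of finite rank. Indeed, if $V_m$ is any linear
complement to $W_{m-1}V$ in $W_mV$, then $P_n=\bigoplus_mV_m\otimes A_{n-m}$, and
$\bigoplus_dA_d$ is the free $B$-module generated by $1\in A_0$.

By \eqref{filtrations}, the operator $\partial=d/dy=i\,d/dt$ takes $P_n$ into
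$P_{n-1}$ and $F^p$ into $F^{p-1}$. It commutes with $u$, and $[\partial,y]=1$. So
Lemma \ref{one-derivative} provides an invariant connection, and we have a functor
$$g:\MHS_\RR\lra\Bun_\nabla(\CC;\CC^*),\qquad\Gamma(\CC,g(V))=M(V).$$

\begin{exa}
Let $V=\RR e_0\oplus\RR e$ be the extension of $\RR(0)$ by $\RR(1)=\RR e$ with
$F^0=\CC(e_0+ice)$, $c\in\RR$. The polynomial
$$s\,\,=\,\,e_0-2cy\,e\,\,=\,\,(e_0+ice)+2ict\,e$$
is real and lies in $F^0P_0$, so it has type $(0,0)$. Together with
$e\in P_{-2}$, of type $(-1,-1)$, it forms a basis of $M(V)$. In this module
$\partial e=0$ and $\partial s=-2cu\,e=2c(t+\tb\,)e$. Separating the types gives
$\nabla e=0$ and $\nabla s=2ic\,e\otimes(t\,d\tb-\tb\,dt)$. The curvature is a
constant multiple of the extension class $c$.
\end{exa}

\subsection{From connections to Hodge structures.}\label{functor-h}

We need Taylor's formula in a filtered form.

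\begin{lem}\label{taylor}
Let $\Bbbk$ be $\RR$ or $\CC$, and $N$ a $\Bbbk[x]$-module. Let $D$ be a locally
nilpotent $\Bbbk$-linear operator on $N$ with $[D,x]=1$, and put $V=\Ker D$. Then
$N=V\otimes\Bbbk[x]$, with $D=d/dx$. Moreover, if $G_n\subset N$,
$n\in\mathbb Z$, are subspaces such that $xG_n\subset G_{n+1}$ and
$DG_n\subset G_{n-1}$, then
$$G_n\,\,=\,\,\bigoplus_{k\geq0}x^k\,(V\cap G_{n-k}).$$
\end{lem}

\pf Put $\pi=\sum_{j\geq0}(-x)^jD^j/j!$. The sum for $D\pi$ telescopes to $0$,
so $\pi$ takes values in $V$. By the binomial formula, every $f\in N$ satisfies
$$f\,\,=\,\,\sum_{k\geq0}x^k\,\pi(D^kf)/k!\,.$$
Such an expansion with coefficients in $V$ is unique, since $D^j$ takes
$\sum_{k\leq j}x^kv_k$ to $j!\,v_j$. This proves the first claim. As $\pi$
preserves each $G_n$, for $f\in G_n$ the $k$th coefficient lies in
$V\cap G_{n-k}$. The opposite inclusion is clear. \qed

\vskip .3cm

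Let now $(E,\nabla)$ be an object of $\Bun_\nabla(\CC;\CC^*)$, with module of
sections $M$. Let
$$\rho:M\lra N=M/(u-1)M=\Gamma(\ell,E)$$
be the restriction to $\ell$. We have $\rho(um)=\rho(m)$ and
$uF^pM_n\subset F^pM_{n+1}$. So the formulas
$$W_nN=\rho(M_n),\qquad F^pN=\bigcup_n\rho(F^pM_n)$$
define exhaustive filtrations of $N$ and $N_\CC$, the first increasing and the
second decreasing.

\begin{lem}\label{restriction}
The map $\rho:M_n\to W_nN$ is bijective, and it identifies $F^pM_n$ with
$F^pN\cap W_nN_\CC$.
\end{lem}

\pf The module $M$ is torsion free. So for $m'\neq0$ the element $(u-1)m'$ has
nonzero components in two different degrees, and cannot lie in $M_n$. This proves
injectivity.

Let $m\in M_{n,\CC}$ be nonzero, with $\rho(m)\in F^pN$. By injectivity,
$u^km\in F^pM_{n+k}$ for some $k\geq0$. Let $m^{a,b}$ be the nonzero component of
$m$ with the least $a$. The component of $u^km$ of type $(a,b+k)$ is
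$(-\tb\,)^km^{a,b}\neq0$. Hence $a\geq p$, that is, $m\in F^pM_n$. \qed

\vskip .3cm

The operator $\partial$ commutes with $u$, so it descends to $N$, where it is the
covariant derivative along $\ell$. We have
$$yW_n\subset W_{n+1},\quad\partial W_n\subset W_{n-1},\quad
tF^p\subset F^{p+1},\quad\partial F^p\subset F^{p-1}.$$
As $W_nN=0$ for $n\ll0$, the operator $\partial$ is locally nilpotent. We define
$h(E,\nabla)$ to be the space
\begin{equation}\label{def-h}
V=\Ker(\partial:N\to N),\qquad W_nV=V\cap W_nN,\qquad F^pV_\CC=V_\CC\cap F^pN.
\end{equation}

\begin{prop}\label{gh}
The space $V=h(E,\nabla)$ is a mixed Hodge structure, and $\rho$ induces a natural
isomorphism $(E,\nabla)\simeq g(V)$.
\end{prop}

\pf Apply Lemma \ref{taylor} twice: to $(x,D)=(y,\partial)$ with the subspaces
$W_nN$, and to $(x,D)=(t,-i\partial)$ with the subspaces $F^pN$. It says that
$N=V[y]$, that $\partial=d/dy$, and that the two filtrations of $N$ are given by
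\eqref{filtrations}.

Since $N$ is finitely generated over $A$, the space $V$ is finite-dimensional.
Its filtrations are exhaustive, and $W_nV=0$ for $n\ll0$. Also $V\subset W_nN$ for
some $n$, so $F^pV_\CC=0$ for $p\gg0$ by Lemma \ref{restriction}. Thus $V$ is a
bifiltered space.

Lemma \ref{restriction} now says that $\rho$ identifies $M_n$ with $P_n(V)$,
together with the Hodge filtrations. So $P_n(V)$ is pure of weight $n$, and $V$ is
a mixed Hodge structure by Proposition \ref{purity}. The resulting bijection
$M\to M(V)$ respects the Hodge structures in all degrees, so it is
$S$-equivariant. It commutes with $u$, $y$ and $\partial$, so it is $B$-linear and,
by Lemma \ref{one-derivative}, horizontal. \qed

\subsection{Proof of Theorem \ref{main}(a)--(c).}

Proposition \ref{gh} gives $gh\simeq\operatorname{Id}$. In the other direction,
for $V\in\MHS_\RR$ we have
$$M(V)/(u-1)M(V)\,\,=\,\,\varinjlim P_n(V)\,\,=\,\,V[y],$$
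with the operator $d/dy$ and the filtrations \eqref{filtrations}. Passing to the
constant polynomials gives back $V$ with its filtrations, so
$hg\simeq\operatorname{Id}$. Thus $h$ is an $\RR$-linear equivalence. In
particular, $\Bun_\nabla(\CC;\CC^*)$ is abelian and $h$ is exact.

\vskip .2cm

Next, consider two objects $E,E'$, with associated data $M,N,V$ and $M',N',V'$.
The sections of $E\otimes E'$ along $\ell$ form the module
$N\otimes_AN'=(V\otimes V')[y]$, and $\partial=d/dy$ by the Leibniz rule. So
multiplication of sections gives a bijection $V\otimes V'\to h(E\otimes E')$. As a
representation of $S$, the module $M\otimes_BM'$ is a quotient of
$M\otimes_\RR M'$. Hence the filtrations of $N\otimes_AN'$ are
$$\sum_{a+b=n}W_aN\cdot W_bN',\qquad\sum_{a+b=p}F^aN\cdot F^bN'.$$
By \eqref{filtrations}, their intersections with the constants are the tensor
product filtrations of $V\otimes V'$. Multiplication of sections respects the
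associativity and commutativity constraints, and $h(\Oc,d)=\RR(0)$. So $h$ is an
equivalence of tensor categories.

\vskip .2cm

Part (a) follows from Proposition \ref{gh} and \eqref{gr}:
$$E_0\,\,=\,\,M/(uM+yM)\,\,=\,\,\bigoplus_nP_n/(P_{n-1}+yP_{n-1})\,\,=\,\,
\bigoplus_n\gr^W_nV .$$
Part (b) is the definition \eqref{def-h}.

\vskip .2cm

For (c), let $H=\bigoplus H_m$ be a finite-dimensional representation of $S$, that
is, a direct sum of pure Hodge structures. The flat object $(H\otimes\Oc,d)$ has
$M=H\otimes B$ and $N=H[y]$, with
$$W_nN=\bigoplus_mH_m\otimes A_{n-m},\qquad
F^pN=\bigoplus_{a,b}H^{a,b}\otimes t^{\max(p-a,0)}A_\CC .$$
So $h(H\otimes\Oc,d)$ is $H$ with its split mixed Hodge structure. Since $h$ is an
equivalence, it remains to show that every flat object has this form.

If $\nabla$ is flat, then $\partial$ commutes with
$\partial'=\nabla_{\partial/\partial u}$. Both operators lower the degree, so they
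are locally nilpotent on $M$. Apply Lemma \ref{taylor} to $(y,\partial)$ on $M$,
and then to $(u,\partial')$ on $\Ker\partial$. We get $M=H\otimes B$, where
$H=\Ker\nabla$. This space is finite-dimensional because $M$ is finitely
generated, and $S$-stable because $\nabla$ is invariant. So
$(E,\nabla)\simeq(H\otimes\Oc,d)$. \qed

\section{Absolute Hodge cohomology.}\label{cohomology}

\subsection{The invariant de Rham complex.}

Write $\Ac=\Bun_\nabla(\CC;\CC^*)$. The unit object $\Oc=(\Oc,d)$ corresponds to
$\RR(0)$.

\begin{prop}\label{efface}
(i) The functors $C^0$ and $C^1$ are exact on $\Ac$, and
$H^0C^\bullet(E)=\Hom_\Ac(\Oc,E)$.

(ii) For each $\alpha\in C^1(E)$ there is a monomorphism $E\to E'$ in $\Ac$ such
that the image of $\alpha$ in $C^1(E')$ is a coboundary.
\end{prop}

\pf (i) Each $W_n$ is exact on $\MHS_\RR$, hence so is $V\mapsto M(V)$. Thus
$E\mapsto\Gamma(\CC,E)$ is exact on $\Ac$. Tensoring with the free module of
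$1$-forms and taking invariants of a torus are exact as well. A morphism
$\Oc\to E$ is the same as an invariant horizontal section.

(ii) Take $E'=E\oplus\Oc e$, where $e$ is $S$-invariant, and extend the connection
by $\nabla e=\alpha$. The extended connection is invariant because $\alpha$ is.
There is nothing else to check, since no condition is imposed on the
curvature. \qed

\subsection{Proof of Theorem \ref{main}(d).}

We use the following standard facts about an essentially small abelian category
$\Ac$ (\cite{KS}, \S8.6, Th.~9.6.2, Th.~15.3.1). The category $\Ind(\Ac)$ is abelian
and has enough injectives. The embedding $\Ac\to\Ind(\Ac)$ is exact and induces a
fully faithful functor on bounded derived categories. An exact functor from $\Ac$
to vector spaces extends, by filtered colimits, to an exact functor on
$\Ind(\Ac)$.

Extend $C^\bullet$ in this way. We claim that for an injective ind-object $I$ the
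sequence
\begin{equation}\label{injective}
0\lra\Hom(\Oc,I)\lra C^0(I)\buildrel\nabla\over\lra C^1(I)\lra0
\end{equation}
is exact. By Proposition \ref{efface}(i) and passage to the colimit, only the
surjectivity of $\nabla$ needs proof. An element of $C^1(I)$ is the image of some
$\alpha\in C^1(E)$ under a morphism $E\to I$ with $E\in\Ac$. As $I$ is injective,
this morphism extends to the object $E'$ of Proposition \ref{efface}(ii). So the
element is a coboundary.

Now let $E\to I^\bullet$ be an injective resolution in $\Ind(\Ac)$, and
$V=h(E)$. We have natural maps
$$R\Hom_{\MHS_\RR}(\RR(0),V)\,\,\simeq\,\,\Hom(\Oc,I^\bullet)\lra
\Tot C^\bullet(I^\bullet)\longleftarrow C^\bullet(E).$$
The first arrow is a quasi-isomorphism by \eqref{injective}, and the second by the
exactness of $C^0$ and $C^1$. This completes the proof of Theorem
\ref{main}. \qed

\begin{rems}
(a) The same argument applies to a bounded complex in place of $E$. It also
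reproves the vanishing of $\operatorname{Ext}^i_{\MHS_\RR}(\RR(0),V)$ for
$i\geq2$.

\vskip .1cm

(b) In parts (b) and (d) of Theorem \ref{main} one may use either algebraic or
$C^\infty$ sections and forms. For (b), this is because $E|_\ell$ has a basis of
algebraic horizontal sections. For (d), write an invariant section or form in a
homogeneous basis of $M$. Its coefficients are smooth functions on $\RR^2$,
homogeneous under positive dilations, and hence are polynomials.
\end{rems}

\end{document}
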